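\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\rho}{\varrho}
\newcommand{\Fndp}{\mathcal{F}_{n,d,p}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\sq}{\mathrm{sq}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem*{overview*}{Plan of the proof}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\numberwithin{equation}{section}

\title{Sobolev Approximation with Encodable Weights\\ by Translates of a Single Neural Network}
\author{Claude}
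\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of G\"uhring and Raslan on approximating $W^{n,p}$ functions in $W^{k,p}$ by neural networks of constant depth with encodable weights. Instead of an approximate partition of unity, we use the translates of one network of bounded size, which emulates a product of truncated powers. A fixed polynomial applied to a sigmoidal function removes the distinction between exponential, polynomial and exact saturation. The argument also proves more: $C\eps^{-d/(n-k)}$ weights suffice in all three cases, with no loss in the exponent and for every order $k$ allowed by the smoothness of the activation function.
\end{abstract}

\textbf{MSC classification}: 41A15, 41A25, 46E35, 68T07

\section{Introduction}
A neural network that is meant to solve a partial differential equation has to reproduce derivatives as well as function values. For a fourth-order equation, for instance, the energy is controlled by the $W^{2,2}$ norm and the residual by the $W^{4,2}$ norm. Its weights must also fit into a reasonable number of bits.

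G\"uhring and Raslan \cite[Theorem~4.9]{GR} met both requirements for a large class of activation functions $\rho$. They form bumps from finite differences of $\rho$ and assume that these constitute an exponential, polynomial or exact \emph{partition of unity} (PU) of smoothness $j$ and order $\tau$. They also assume that $\rho$ is $C^3$ near a point where $\rho''\neq0$. For $k\le j$ and $n>k$ they conclude that the unit ball of $W^{n,p}((0,1)^d)$ is $\eps$-approximated in $W^{k,p}$ by networks of constant depth with $C\eps^{-d/\gamma}$ nonzero weights of $C\log_2(1/\eps)$ bits each. Here
\begin{equation}\label{eq:GR}
\gamma=\begin{cases}
n-k-\mu\max\{0,k-\tau\}&\text{for an exponential PU},\\
n-k&\text{for a polynomial PU, provided } k\le\tau,\\
n-k&\text{for an exact PU},
\end{cases}
\end{equation}
and $\mu>0$ is any number for which $\gamma>0$. We contribute two things.

\subsubsection*{I. A Proof Without Approximate Localization}
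The work in \cite{GR} lies in controlling bumps that have tails and do not sum to one. Making them steeper shrinks the tails but inflates the derivatives. This conflict has to be tracked through every estimate, and it produces the three cases in \eqref{eq:GR}.

We avoid it by approximating just one function, $G(x)=\prod_{l=1}^d\max\{0,x_l\}^n$, whose translates span the tensor-product splines. A finite difference of $\rho$ gives a sigmoidal function $\sigma$. With $P(y)=1-(1-y^r)^r$ and a fixed large $r$, we show in a few lines that
\[
\prod_{l=1}^d x_l^n\,P(\sigma(sx_l))=G(x)+O(1/s)\qquad\text{locally in }W^{k,\infty}.
\]
A larger $s$ now only improves the error, so nothing has to be balanced. The left-hand side is a fixed polynomial in $x_l$ and $\sigma(sx_l)$, and is therefore emulated by a network of bounded size. The proof needs no estimates between distant patches, no extension operator and no case distinction. The only approximation result we quote is the Bramble--Hilbert lemma on a box.

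\subsubsection*{II. One Rate for All Three Types of Activation Functions}
We obtain $\gamma=n-k$ for every $k\le j$, with weights bounded polynomially in $1/\eps$ (Theorem~\ref{thm:main} and Corollary~\ref{cor:GR}). Thus both the loss $\mu$ and the restriction $k\le\tau$ disappear. For $\arctan$, for example, \eqref{eq:GR} covers only $k=0$, whereas we cover every $k$. We also do not need the decay of higher derivatives of $\rho$ that is assumed in \cite{GR}.

\subsubsection*{Related Work}
Passing from sigmoidal functions to truncated powers, and from there to splines, is an idea of Mhaskar \cite{Mh93}, who used it in the uniform norm. For powers of the ReLU, splines are represented exactly, which gives rates for derivatives as well \cite{BNPS,ZS}.

Closest to our argument is the work of Yang and He \cite[Section~4.2]{YH}. They approximate truncated powers in $W^{k,\infty}$ by multiplying a steep sigmoid by a monomial, assuming that the $l$-th derivative of the sigmoid approaches its limits like $|t|^{-l-1}$. They then build a PU and obtain a different theorem, for $W^{n,\infty}$ targets and without bounds on the weights. For the sigmoid, a similar emulation of B-splines appears in \cite[Proposition~B.6]{KMGSL}. We take the multiplication by a monomial from this line of work. What we add is the polynomial $P$, which makes any power-law saturation of $\sigma$ sufficient, and the resulting short route to the whole of \cite[Theorem~4.9]{GR}. The polynomial itself is familiar from the lifting of idempotents in algebra and from the amplification of probabilities (cf.\ \cite{MS}).

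The remaining tools are known, and we prove the versions we need. They are squaring by finite differences (see \cite{Pinkus,GR}), multiplication by polarization \cite{Ya}, spline quasi-interpolation \cite{dBF}, and the observation of \cite[Appendix~E]{GR} that weights independent of the target need not be rounded.

For various infinitely differentiable activation functions the optimal exponent is known by other methods. See \cite{Mh96,LWWZ} for Lebesgue norms and \cite{LMX,FW,BD} for shallow networks in $L^2$-based spaces. These results do not cover the activation functions of finite smoothness admitted in \cite{GR}.

\subsubsection*{Outline}
Section~\ref{sec:term} fixes the terminology. Section~\ref{sec:upper} presents three ingredients and derives the theorem from them. Appendix~\ref{app:sob} collects notation and standard facts, and Appendices~\ref{app:poly} and~\ref{app:spline} prove the two classical ingredients. Appendix~\ref{app:abstract}, on which nothing else depends, recovers \eqref{eq:GR} for PUs that are given only axiomatically.

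\section{Terminology for Networks and Their Encoding}\label{sec:term}
We use the model of \cite{GR}. A \emph{network} with $L$ layers is a list $\Phi=((A_\ell,b_\ell))_{\ell=1}^L$ of matrices and vectors, whose entries are its \emph{weights}. Its \emph{realization} $R_\rho(\Phi)$ applies the maps $x\mapsto A_\ell x+b_\ell$ in turn, with $\rho$ acting on each coordinate between consecutive maps. The coordinates of the vectors $b_\ell$ index the \emph{neurons}. We write $M(\Phi)$ for the number of nonzero weights and $\norm{\Phi}_{\max}$ for their largest absolute value.

Throughout, $d,n\in\N$, an integer $0\le k<n$ and $1\le p\le\infty$ are fixed. We put $\Omega=(0,1)^d$ and denote the closed unit ball of $W^{n,p}(\Omega)$ by $\Fndp$.

\subsubsection*{Encodability}
A \emph{coding scheme} is a sequence of maps $B_\ell:\{0,1\}^\ell\to\R$, $\ell\in\N$. The next definition combines the conclusions of Theorem~4.9 and Proposition~4.8 in \cite{GR}.

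\begin{definition}\label{def:order}
An activation function $\rho$ \emph{attains the order} $\gamma>0$ if there are constants $L,C,\theta,\widetilde\eps>0$ and a coding scheme $(B_\ell)$ with the following property. For all $\eps\in(0,\widetilde\eps)$ and $f\in\Fndp$, some network $\Phi$ with at most $L$ layers satisfies
\[
\norm{f-R_\rho(\Phi)}_{W^{k,p}(\Omega)}\le\eps,\qquad M(\Phi)\le C\eps^{-d/\gamma},\qquad\norm{\Phi}_{\max}\le C\eps^{-\theta},
\]
and has all its nonzero weights in the range of $B_{\lceil C\log_2(1/\eps)\rceil}$.
\end{definition}

\section{Upper Bounds from Translates of One Network}\label{sec:upper}
Let $H=\mathbf 1_{[0,\infty)}$ and $t_+=\max\{0,t\}$. We use two properties of $\rho$: it produces a step, and it is curved somewhere.
\begin{itemize}
\item[(S)] Some two-layer network has a realization $\sigma\in W^{k,\infty}(\R)$ such that $|\sigma(t)-H(t)|\le C(1+|t|)^{-D}$ on $\R$, for some $C,D>0$.
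\item[(C)] There are an open interval $U$ and $x_0\in U$ with $\rho\in W^{\max\{k,3\},\infty}(U)$ and $\rho''(x_0)\ne0$.
\end{itemize}

\subsection{Ingredient I: From a Step to a Truncated Power}
We first check that the setting of \cite{GR} provides (S). The bump family $\Psi^{(j,\tau,N,s)}(\rho)$ in their theorem is defined for \emph{$(j,\tau)$-PU-admissible} functions $\rho$ \cite[Definitions~4.2 and~4.4]{GR}. Whether its type is exponential, polynomial or exact, admissibility includes the following, for some $a_-<a_+$ and $D>0$:
\begin{equation}\label{eq:adm}
\rho\in W^{\tau,\infty}_{\mathrm{loc}}(\R),\qquad
\rho^{(\tau)}\in W^{(j-\tau)_+,\infty}(\R),\qquad
\rho^{(\tau)}(t)=a_\pm+O(|t|^{-D})\ \text{ as }t\to\pm\infty.
\end{equation}
The definition is written out in \cite{GR} for $\tau\in\{0,1\}$. Its extension to larger $\tau$ is indicated in \cite[Remark~4.6]{GR}, with the example $\rho(t)=t_+^\tau$ and $j=\tau$. We allow every $\tau\in\N_0$.

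\begin{lemma}\label{lem:step}
If $\rho$ satisfies \eqref{eq:adm} and $k\le j$, then {\rm(S)} holds.
\end{lemma}
\begin{proof}
Let $\Delta u(t)=u(t+1)-u(t)$ and $\sigma=(\Delta^\tau\rho-a_-)/(a_+-a_-)$. Since $\Delta^\tau\rho(t)$ is an average of $\rho^{(\tau)}$ over $[t,t+\tau]$, the function $\sigma$ is bounded and approaches $H$ as required. For $l\le\tau$, the derivative $(\Delta^\tau\rho)^{(l)}=\Delta^l(\Delta^{\tau-l}\rho^{(l)})$ is a finite difference of averages of $\rho^{(\tau)}$, hence bounded. For $\tau<l\le k$, the function $\rho^{(l)}$ is itself bounded.
\end{proof}

The next lemma is the key step. It replaces the construction and analysis of approximate PUs.

\begin{lemma}\label{lem:key}
Let $\sigma$ be as in {\rm(S)}, fix an integer $r\ge k+n/D$, and set $P(y)=1-(1-y^r)^r$. Then
\[
\norm{t^nP(\sigma(st))-t_+^n}_{W^{k,\infty}(\R)}\le C/s\qquad\text{for all }s\ge1.
\]
\end{lemma}
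\begin{proof}
The polynomial $P(y)$ is divisible by $y^r$, and $P(y)-1$ is divisible by $(y-1)^r$. On each of the half-lines $\pm t>0$ we therefore have
\[
P(\sigma)-H=(\sigma-H)^r\,P_\pm(\sigma)
\]
with a polynomial $P_\pm$. After at most $k$ differentiations, every term still contains $r-k$ factors $\sigma-H$, and all its other factors are bounded. So these derivatives are $O((1+|t|)^{-n})$. It follows that
\[
e(t):=t^n\big(P(\sigma(t))-H(t)\big)=t^nP(\sigma(t))-t_+^n
\]
has bounded derivatives up to order $k$ on $\R\setminus\{0\}$. Both terms on the right belong to $W^{k,\infty}_{\mathrm{loc}}(\R)$, so $e\in W^{k,\infty}(\R)$. The function to be estimated equals $s^{-n}e(st)$. For $l\le k<n$, its $l$-th derivative is $O(s^{l-n})=O(1/s)$.
\end{proof}

\begin{remark}
The lemma is false without $P$. The function $\sigma(t)=\frac12(1+\tanh t)+(1+t^2)^{-1/2}\sin t$ satisfies (S) for every $k$, but the second derivative of $t^n\sigma(st)$ has maximum of order $s$ on $[1,2]$.
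\end{remark}

\subsection{Ingredient II: Emulation of a Fixed Polynomial}
By (C), a second difference of $\rho$ approximates the square function. Hence any fixed polynomial can be evaluated to arbitrary accuracy with a bounded number of neurons.

\begin{proposition}\label{prop:poly}
Assume {\rm(C)}. Fix a polynomial $F$ on $\R^d\times\R^d$, a box $Q\subset\R^d$ and $K>0$. For each sufficiently large $L$ there are $C,h_0>0$ such that the following holds.

Let $\lambda\ge1$ and $0<h\le h_0$. Let $g:\R^d\to\R^d$ be realized by a two-layer network with at most $K$ neurons and weights bounded by $K\lambda$, and suppose that $|\partial^\alpha g|\le K\lambda^{|\alpha|}$ on $Q$ for $|\alpha|\le k$. Then some network $\Phi$ with $L$ layers and at most $C$ neurons satisfies
\[
\norm{R_\rho(\Phi)(x)-F(x,g(x))}_{W^{k,\infty}(Q)}\le C\lambda^kh,\qquad\norm{\Phi}_{\max}\le C(\lambda+h^{-2}).
\]
\end{proposition}
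\begin{proof}
See Appendix~\ref{app:poly}.
\end{proof}

\subsection{Ingredient III: Translates of a Truncated Power}
The last ingredient involves no networks. It is the classical error bound for splines, written in the truncated power basis. Put
\[
G(x)=\prod_{l=1}^d(x_l)_+^n,\qquad I_N=\{-n,\dots,N-1\}^d.
\]

\begin{proposition}\label{prop:spline}
For all $N\in\N$ and $f\in\Fndp$ there are coefficients with $|c_m|\le CN^{(n+1)d}$ such that
\[
\Big\lVert f-\sum_{m\in I_N}c_m\,G(\cdot-m/N)\Big\rVert_{W^{k,p}(\Omega)}\le CN^{k-n}.
\]
\end{proposition}
\begin{proof}
See Appendix~\ref{app:spline}.
\end{proof}

\subsection{The Main Theorem from Ingredients I--III}
\begin{overview*}
Ingredients I and II give one network of bounded size that is as close to $G$ as we like. We substitute it for $G$ in Ingredient III. The large coefficients do no harm, because extra accuracy costs no extra neurons. Only the coefficients depend on $f$, so only they have to be rounded. We deal with this last point first.
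\end{overview*}

\begin{lemma}\label{lem:encode}
Let $\gamma,\kappa,C>0$ and $L\ge2$. Suppose that for every large $N\in\N$ there is a family of at most $CN^d$ networks $\Phi_i$ such that
\begin{enumerate}[(i)]
\item each $\Phi_i$ has $L$ layers and at most $C$ neurons, and $\norm{\Phi_i}_{\max}$ and $\norm{R_\rho(\Phi_i)}_{W^{k,\infty}(\Omega)}$ are at most $N^\kappa$;
\item each $f\in\Fndp$ satisfies $\norm{f-\sum_ic_iR_\rho(\Phi_i)}_{W^{k,p}(\Omega)}\le CN^{-\gamma}$ for some $|c_i|\le N^\kappa$.
\end{enumerate}
Then $\rho$ attains the order $\gamma$.
\end{lemma}
\begin{proof}
Round each $c_i$ towards zero to a multiple of $\delta=N^{-\kappa-d-\gamma}$. By (i), this preserves (ii) with a larger $C$. Run the $\Phi_i$ side by side on the same input. If $(A^i,b^i)$ is the last layer of $\Phi_i$, take the concatenation of the rows $c_iA^i$ as output matrix and $\sum_ic_ib^i$, rounded to $\delta\Z$, as output bias. This network has $L$ layers, $O(N^d)$ nonzero weights and error at most $C'N^{-\gamma}$.

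Each of its nonzero weights has the form $w$, $zw$ or $z$, where $w$ is one of the $O(N^d)$ weights of the $\Phi_i$ and $z\in\delta\Z$ satisfies $|z|=O(N^{2\kappa+d})$. These numbers form a set $W_N$ that does not depend on $f$. For a fixed $\nu$ and all $N\ge N_0$, it has at most $N^\nu$ elements, each of absolute value at most $N^\nu$.

List $W_{N_0},W_{N_0+1},\dots$ one after another as $w_0,w_1,\dots$, and let $B_\ell$ send the $\ell$-digit binary expansion of $i$ to $w_i$. Then $W_N$ lies in the range of $B_\ell$ whenever $2^\ell\ge N^{\nu+1}$. For small $\eps$, the choice $N=\lceil(C'/\eps)^{1/\gamma}\rceil$ gives everything required in Definition~\ref{def:order}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $d\in\N$, $k\in\N_0$, $n\ge k+1$ be integers, let $1\le p\le\infty$, and let $\rho$ satisfy {\rm(S)} and {\rm(C)}. Then $\rho$ attains the order $n-k$.

That is, for small $\eps$, every $f\in\Fndp$ is $\eps$-approximated in $W^{k,p}(\Omega)$ by a network of constant depth with at most $C\eps^{-d/(n-k)}$ nonzero weights. These are bounded by $C\eps^{-\theta}$ and are encoded with $\lceil C\log_2(1/\eps)\rceil$ bits by a coding scheme independent of $f$ and $\eps$.
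\end{theorem}
\begin{proof}
Let $N$ be large, $s=N^{(n+2)d+n}$ and $Q=(-1,n+1)^d$. Put
\[
F(x,y)=\prod_{l=1}^dx_l^nP(y_l),\qquad g(x)=(\sigma(sx_1),\dots,\sigma(sx_d)).
\]
Lemma~\ref{lem:key} and the product rule \eqref{eq:rules} give $\norm{F(x,g(x))-G(x)}_{W^{k,\infty}(Q)}\le C/s$. By Proposition~\ref{prop:poly} with $\lambda=s$ and $h=s^{-k-1}$, there is thus a network $\Phi$ with $L$ layers and at most $C$ neurons such that
\[
\norm{R_\rho(\Phi)-G}_{W^{k,\infty}(Q)}\le C/s,\qquad\norm{\Phi}_{\max}\le Cs^{2k+2}.
\]
For $m\in I_N$, replacing the first bias $b_1$ of $\Phi$ by $b_1-A_1m/N$ yields a network $\Phi_m$ that realizes $R_\rho(\Phi)(\cdot-m/N)$. Since $\Omega-m/N\subset Q$, the coefficients of Proposition~\ref{prop:spline} satisfy
\[
\Big\lVert f-\sum_{m\in I_N}c_mR_\rho(\Phi_m)\Big\rVert_{W^{k,p}(\Omega)}
\le CN^{k-n}+\frac Cs\sum_{m\in I_N}|c_m|\le CN^{k-n}.
\]
The coefficients, the weights of the $\Phi_m$ and the norms of their realizations are all bounded by a fixed power of $N$. So Lemma~\ref{lem:encode} applies with $\gamma=n-k$.
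\end{proof}

\begin{corollary}\label{cor:GR}
Let $\rho$ be exponential, polynomial or exact $(j,\tau)$-PU-admissible, or more generally let it satisfy \eqref{eq:adm}. Suppose that $\rho$ is $C^3$ near a point $x_0$ with $\rho''(x_0)\ne0$. Then $\rho$ attains the order $n-k$ whenever $k\le j$ and $n>k$. In particular, Theorem~4.9 and Proposition~4.8 of \cite{GR} hold.
\end{corollary}
\begin{proof}
Lemma~\ref{lem:step} gives (S). Since \eqref{eq:adm} implies $\rho\in W^{k,\infty}_{\mathrm{loc}}(\R)$, (C) holds as well. Finally, $\gamma\le n-k$ in each case of \eqref{eq:GR}.
\end{proof}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|l|}
\hline
\textbf{Activation function} & \textbf{Step $\sigma$} & \textbf{Order $n-k$ in \cite{GR}} & \textbf{Order $n-k$ here}\\ \hline
sigmoid & $\rho$ & $k=0$ & all $k$\\ \hline
$\tanh$ & $(1+\rho)/2$ & $k=0$ & all $k$\\ \hline
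$\arctan$ & $1/2+\rho/\pi$ & $k=0$ & all $k$\\ \hline
softsign & $(1+\rho)/2$ & $k=0$ & $k\le2$\\ \hline
softplus, swish & $\Delta\rho$ & $k\le1$ & all $k$\\ \hline
$\mathrm{ELU}_1$ & $\Delta\rho$ & $k\le1$ & $k\le2$\\ \hline
inverse square root linear unit & $\Delta\rho$ & $k\le1$ & $k\le3$\\ \hline
$t_+^a$, integer $a\ge2$ & $\Delta^a\rho/a!$ & $k\le a$ & $k\le a$\\ \hline
\end{tabular}
\caption{Values of $k$ for which $C\eps^{-d/(n-k)}$ encodable weights are shown to suffice.}
\end{table}

\begin{remark}[Tightness]
By the entropy bounds in \cite[Section~3]{GR}, the number of weights in Theorem~\ref{thm:main} is optimal up to a factor $\log(1/\eps)$.
\end{remark}

\begin{remark}[Other Partitions of Unity]
Theorem~4.9 of \cite{GR} is stated for the particular bumps $\Psi^{(j,\tau,N,s)}(\rho)$. One may also read it more broadly, as a statement about any family obeying the PU axioms, with no admissibility assumed. Appendix~\ref{app:abstract} proves that version too, with the rates \eqref{eq:GR}.
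\end{remark}

\appendix

\section{Notation and Facts on Sobolev Spaces}\label{app:sob}
Constants $C$ may change from line to line. They may depend on $d,n,k,p,\rho$ and on other data declared fixed, but never on $f,\eps,N,m,s,\lambda$ or $h$. A \emph{box} is a product of bounded open intervals, and $|\cdot|_{W^{l,p}}$ is the seminorm formed from the derivatives of order exactly $l$.

For $k\ge1$, we regard $W^{k,\infty}$ on a box or on $\R$ as the space of $C^{k-1}$ functions whose derivatives up to order $k-1$ are bounded and Lipschitz. Let $u,v\in W^{k,\infty}(Q)$ on a box $Q$, and let $w\in W^{k,\infty}((-b,b))$ be continuous, where $b>\norm{u}_{L^\infty}$. Then
\begin{equation}\label{eq:rules}
\norm{uv}_{W^{k,\infty}}\le C\norm{u}_{W^{k,\infty}}\norm{v}_{W^{k,\infty}},\qquad
\norm{w\circ u}_{W^{k,\infty}}\le C\norm{w}_{W^{k,\infty}}\big(1+\norm{u}_{W^{k,\infty}}\big)^k,
\end{equation}
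with $C=C(d,k)$. This is trivial for $k=0$. Otherwise, apply the classical product and chain rules up to order $k-1$ and bound the Lipschitz constants of the resulting terms.

\begin{lemma}[Bramble--Hilbert, {\cite[Lemma~4.3.8]{BS}}]\label{lem:BH}
Let $E$ be a box with side lengths in $[t,Kt]$, and let $v\in W^{n,p}(E)$. There is a polynomial $u$ of total degree less than $n$ such that
\[
|v-u|_{W^{l,p}(E)}\le C(n,d,K)\,t^{n-l}\,|v|_{W^{n,p}(E)}\qquad\text{for }0\le l\le n.
\]
\end{lemma}

\section{Proof of Proposition~\ref{prop:poly}}\label{app:poly}
\textbf{Step 1 (Squaring).} Define
\begin{equation}\label{eq:sq}
\sq_h(t)=\frac{\rho(x_0+ht)-2\rho(x_0)+\rho(x_0-ht)}{h^2\rho''(x_0)}.
\end{equation}
Then $\sq_h(0)=\sq_h'(0)=0$ and $\sq_h''(0)=2$. On any fixed bounded interval and for small $h$, (C) gives $\sq_h^{(l)}=O(h^{l-2})$ for $3\le l\le\max\{k,3\}$. Hence $\sq_h(t)-t^2=O(h)$ in $W^{k,\infty}$ on that interval.

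\medskip\noindent
\textbf{Step 2 (The network).} The identity $4uv=(u+v)^2-(u-v)^2$ computes a product with one layer of squares. With $v=1$, it carries a value through a layer. So for each large $L$, the polynomial $F$ is computed exactly by a fixed network with activation function $t^2$ and $L-2$ hidden layers. In front of it, put a hidden layer that computes $g(x)$ with $\rho$-neurons and carries $x$ with squares. Now replace every square by $\sq_h$ and merge consecutive affine maps.

The result is a $\rho$-network $\Phi$ with $L$ layers and boundedly many neurons. Its first layer has weights $O(\lambda)$. Every later layer is composed of one affine map with entries $O(\lambda+h^{-2})$ and affine maps with entries $O(1)$. This proves the bound on $\norm{\Phi}_{\max}$.

\medskip\noindent
\textbf{Step 3 (The error).} Let $\norm{u}_*=\max_{|\alpha|\le k}\lambda^{-|\alpha|}\norm{\partial^\alpha u}_{L^\infty(Q)}$. This is the $W^{k,\infty}(\lambda Q)$ norm of $u(\cdot/\lambda)$, so \eqref{eq:rules} applies to it with the same constants. The coordinates of $x$ and $g(x)$ are bounded in this norm, uniformly in $\lambda$.

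Write $u\approx v$ if $\norm{v}_*=O(1)$ and $\norm{u-v}_*=O(h)$. Fixed affine combinations preserve this relation. By Step~1, \eqref{eq:rules} and
\[
\sq_h(u)-v^2=\big(\sq_h(u)-u^2\big)+(u-v)(u+v),
\]
$u\approx v$ also implies $\sq_h(u)\approx v^2$ for small $h$. Going through the finitely many layers, we find $R_\rho(\Phi)\approx F(x,g(x))$. Since $\norm{\cdot}_{W^{k,\infty}(Q)}\le\lambda^k\norm{\cdot}_*$, the proposition follows.\qed

\section{Proof of Proposition~\ref{prop:spline}}\label{app:spline}
\textbf{Step 1 (Reproducing polynomials).} Let $\nabla u(t)=u(t)-u(t-1)$, and let $\beta=\nabla^{n+1}t_+^n/n!$ be the cardinal B-spline. It is supported in $[0,n+1]$, because $\nabla^{n+1}t^n=0$. It lies in $W^{n,\infty}(\R)$, with $\beta^{(n)}=\nabla^n\mathbf 1_{[0,1)}$. For a polynomial $u$ of degree at most $n$, set $Tu=\sum_{m\in\Z}u(m)\beta(\cdot-m)$. Summation by parts gives
\[
(Tu)^{(n)}=\sum_{m\in\Z}(\nabla^nu)(m)\,\mathbf 1_{[m,m+1)},
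\]
which is the constant $u^{(n)}$. So $Tu$ is again a polynomial of degree at most $n$, and $T(t^n)$ has degree $n$. As $T$ commutes with integer shifts, its range contains $\nabla^iT(t^n)$, of degree $n-i$, for $0\le i\le n$. Thus $T$ is bijective.

Let $\Pi$ be the space of polynomials on $\R^d$ of degree at most $n$ in each variable. Put $\beta_m(y)=\prod_l\beta(y_l-m_l)$ and $\xi_m(u)=((T^{-1})^{\otimes d}u)(m)$. Then
\[
u=\sum_{m\in\Z^d}\xi_m(u)\beta_m,\qquad\xi_m(u)=\xi_0(u(\cdot+m))\qquad\text{for }u\in\Pi.
\]

\noindent
\textbf{Step 2 (Quasi-interpolation).} Divide $N\Omega=(0,N)^d$ into the cells $E_i=i+\Omega$, $i\in\{0,\dots,N-1\}^d$. Only the $\beta_m$ with $m\in I_N$ are nonzero on $N\Omega$. For such $m$, let $m_+$ be the coordinatewise positive part. Since $m_+-m\in\{0,\dots,n\}^d$ and $\Pi$ is finite-dimensional, we have $|\xi_m(u)|\le C\norm{u}_{L^1(E_{m_+})}$ on $\Pi$. Extend $\xi_m$ to $L^1(E_{m_+})$ with the same bound by Hahn--Banach. For $v\in W^{n,p}(N\Omega)$, set
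\[
Sv=\sum_{m\in I_N}\xi_m(v)\beta_m .
\]
The operator $S$ is linear and reproduces $\Pi$ on $N\Omega$. On $E_i$ only the indices $m\in i-\{0,\dots,n\}^d$ contribute, and their cells $E_{m_+}$ lie in the box $E_i^*=(i+(-n,1)^d)\cap N\Omega$. Hence, by Lemma~\ref{lem:BH},
\[
\norm{v-Sv}_{W^{k,p}(E_i)}\le C\inf_{u\in\Pi}\norm{v-u}_{W^{k,p}(E_i^*)}\le C|v|_{W^{n,p}(E_i^*)}.
\]
No point lies in more than $(n+1)^d$ of the boxes $E_i^*$. Taking $\ell^p$ norms over $i$ therefore gives $\norm{v-Sv}_{W^{k,p}(N\Omega)}\le C|v|_{W^{n,p}(N\Omega)}$. For $v=f(\cdot/N)$, a change of variables turns this into
\[
\norm{f-(Sv)(N\,\cdot)}_{W^{k,p}(\Omega)}\le CN^{k-n}.
\]

\noindent
\textbf{Step 3 (Coefficients).} We have $|\xi_m(v)|\le C\norm{v}_{L^1(N\Omega)}\le CN^d$. By the definition of $\beta$, the function $\beta_m(Nx)$ is a fixed linear combination of
\[
G(Nx-m')=N^{nd}G(x-m'/N),\qquad m'\in m+\{0,\dots,n+1\}^d.
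\]
If $m'\notin I_N$, then some $m'_l\ge N$, and the term vanishes on $\Omega$. Collecting the other terms gives the claim.\qed

\section{Axiomatically Given Partitions of Unity}\label{app:abstract}
Here we assume only the axioms of \cite[Definition~4.1]{GR}. We use the decomposition into localized polynomials from that paper. Proposition~\ref{prop:poly} and Lemma~\ref{lem:encode} then do the rest.

Let $\eta(s)$ be $e^{-Ds}$, $s^{-D}$ or $0$ in the exponential, polynomial or exact case. For $m\in\{0,\dots,N\}^d$, put $\Omega_m=\{x\in\Omega:\norm{x-m/N}_\infty<1/N\}$. For all $N\in\N$ and $s\ge s_0$, where $s_0\ge1$ is fixed, the axioms provide bumps $\phi_m=\prod_{i=1}^dg_{m,i}$. Each $g_m:\R^d\to\R^d$ is realized by a two-layer network of bounded size with weights at most $CNs$. With $\Lambda_l=CN^ls^{(l-\tau)_+}$, we have for $l\le j$
\begin{equation}\label{eq:PU}
\begin{gathered}
\norm{g_m}_{W^{l,\infty}(\Omega)}\le\Lambda_l,\qquad\norm{\phi_m}_{W^{l,\infty}(\Omega)}\le\Lambda_l,\\
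\norm{\phi_m}_{W^{l,\infty}(\Omega\setminus\overline{\Omega_m})}\le\Lambda_l\,\eta(s),\qquad
\Big\lVert1-\sum_m\phi_m\Big\rVert_{W^{l,\infty}(\Omega)}\le\Lambda_l\,\eta(s).
\end{gathered}
\end{equation}

\begin{proposition}
Suppose that such bumps exist, that $k\le j$, and that $\rho$ is $C^3$ near a point where $\rho''\ne0$. Then $\rho$ attains the order $\gamma$ given in \eqref{eq:GR}.
\end{proposition}
\begin{proof}
\textbf{Step 1 (Proposition~\ref{prop:poly} applies).} For $k\le3$, (C) holds by assumption. Let $k\ge4$ and take $N=3$. If all $g_{m,i}$ were affine on $\Omega$ for all $s$, the $\phi_m$ would be polynomials of degree at most $d$ there. As $s\to\infty$ they would tend to zero on $\Omega\setminus\overline{\Omega_m}$, hence on $\Omega$, although their sum tends to one. So some $g_{m,i}$ has a nonzero second directional derivative somewhere. Its restriction to a suitable line is a fixed two-layer realization satisfying (C), and we use it in place of $\rho$ in \eqref{eq:sq}.

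\textbf{Step 2 (Localization).} For $f\in\Fndp$, let $u_m$ be the polynomial of Lemma~\ref{lem:BH} on $\Omega_m$. Then $\norm{u_m}_{W^{n,p}(\Omega_m)}\le C$. By equivalence of norms on the rescaled box, all derivatives of $u_m$ are $O(N^{d/p})$ on $\Omega_m$. Hence its monomial coefficients are $O(N^d)$, and $\norm{f-u_m}_{W^{k,p}(\Omega)}\le CN^d$. Now differentiate
\[
f-\sum_m\phi_mu_m=\Big(1-\sum_m\phi_m\Big)f+\sum_m\phi_m(f-u_m)
\]
up to $k$ times, and use the Leibniz rule and \eqref{eq:PU}. The first term, and the parts of the summands outside their boxes $\Omega_m$, contribute at most $CN^{2d}\Lambda_k\eta(s)$ to the $L^p$ norm. On $\Omega_m$, the $m$-th summand contributes at most $C\sum_{l\le k}\Lambda_lN^{k-l-n}|f|_{W^{n,p}(\Omega_m)}$. Each point lies in at most $2^d$ boxes, so
\[
\Big\lVert f-\sum_m\phi_mu_m\Big\rVert_{W^{k,p}(\Omega)}\le Cs^{(k-\tau)_+}\big(N^{k-n}+N^{k+2d}\eta(s)\big).
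\]
Choose $s=N^\mu$, $s=N^{(n+2d)/D}$ or $s=s_0$ in the three cases of \eqref{eq:GR}. For large $N$, the bound is then at most $CN^{-\gamma}$.

\textbf{Step 3 (Networks).} The sum $\sum_m\phi_mu_m$ is a linear combination, with coefficients $O(N^d)$, of the $O(N^d)$ functions $x^\alpha\prod_ig_{m,i}(x)$ with $|\alpha|<n$. Emulate each of these by Proposition~\ref{prop:poly}, with $Q=\Omega$, a common $L$, $\lambda=Ns$ and $h=\lambda^{-k}N^{-2d-\gamma}$. This adds an error $O(N^{-\gamma})$. All weights and norms are bounded by a fixed power of $N$, so Lemma~\ref{lem:encode} finishes the proof.
\end{proof}

\end{document}
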